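# Temperature Dependence of Magnetocurrent in the Spin-Valve Transistor: A Microscopic Study

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the collector current of a spin-valve transistor from a rotationally invariant model of hot electrons scattered by quantum spins. The scattering is treated to all orders, and the error estimates are uniform in the layer thickness. Within spin-wave theory, thermal magnons multiply the current asymmetry by the surface magnetizations of the two layers. This fixes the spin-mixing probability, previously a free parameter. The bulk thermal attenuation rate has no $T^{3/2}$ term. It begins at $T^{5/2}$, and we obtain its coefficient. Consequently the antiparallel current exceeds its zero-temperature value only below a critical thickness, which for pure exchange scattering is independent of the coupling. For spin 1/2 we also prove a phase-averaged $T^{5/2}$ bound on the attenuation without the spin-wave approximation.

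## I. Introduction

Work on giant magnetoresistance [1] led to several magnetoelectronic devices, among them the spin-valve transistor [2]. Its emitter injects electrons about 1 eV above the Fermi level into a metallic base containing two ferromagnetic layers. The first layer polarizes these hot electrons and the second analyzes them.

The filtering arises because minority electrons are attenuated more strongly than majority electrons. Spin-wave emission contributes substantially to this difference [3]. A spin that is not collinear with the magnetization also precesses while it is filtered [4]. A theory of the device at finite temperature has to include both effects.

Jansen *et al.* [5] found that the magnetocurrent falls with temperature and attributed this to thermal spin waves. Hong and Anil Kumar [6] reproduced the trend by inserting a spin-flip probability $P(T)=cT^{3/2}$ between the layers, with $c$ free. Their parallel current decreases and their antiparallel current increases. They noted that a temperature-dependent hot-electron polarization $P_H(T)$ has a similar effect, and left the comparison to a microscopic theory. A companion paper [7] favored the second mechanism, using assumed forms of $P_H(T)$. Vlutters *et al.* then developed a Boltzmann model with scattering lengths as inputs [8]. From the thickness dependence of the current they also extracted a thermal attenuation length, about 130 Å in permalloy at room temperature [9].

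The closest microscopic results concern other problems. For tunnel junctions, MacDonald, Jungwirth and Kasner [10] argued that the electron bands follow the local moment adiabatically, so that the polarization scales with the magnetization (see also Ref. [11]). It is also known that rotational invariance removes the $T^{3/2}$ term from band energies in the $s$-$d$ model [12]. These arguments do not determine the current through an absorbing layer. The lag of the electron spin causes a loss that accumulates with thickness, and absorption biases the magnetic configurations sampled by the collected electrons.

In this paper we control both effects. We obtain spin mixing, polarization loss and thermal attenuation from one model, with no adjustable function of temperature. To our knowledge, the uniform estimates (11) and (12), the attenuation formula (13), the bound (16) and the critical thickness (23) are new.

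## II. Microscopic Model

We set $k_B$ and the lattice constant to one. Each magnetic layer is a simple cubic film of $N$ planes of spins $S$, with free surfaces. Its magnons have energies and profiles

$$
\omega=\Delta+2D\sum_{a=1}^3(1-\cos q_a),\qquad f_l(x_3)=\sqrt{\frac{2-\delta_{l0}}{N}}\cos\big(q_3(x_3-\tfrac12)\big).
$$

Here $q_3=\pi l/N$ with $l=0,\dots,N-1$, and $\Delta>0$ is a small gap. We write

$$
t=\frac{T}{4\pi D},\qquad [\phi]=\frac1{2SN}\sum_l\int\frac{dq_1dq_2}{(2\pi)^2}\frac{\phi(\mathbf q)}{e^{\omega/T}-1},\qquad \nu=[1],\qquad \epsilon=[\,|\mathbf q|^2\,].
$$

A thermal gas of free magnons is a Gaussian mixture of coherent states. We use the corresponding mixture of spin coherent states. The spin at $x$ points along

$$
\mathbf n_x=\frac{(2\,\mathrm{Re}\,\psi_x,\ 2\,\mathrm{Im}\,\psi_x,\ 1-|\psi_x|^2)}{1+|\psi_x|^2},
$$

where $\psi$ is a circular complex Gaussian field with covariance

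$$
\Gamma_{xy}=\mathbb E\,\bar\psi_x\psi_y=\big[Nf_l(x_3)f_l(y_3)\cos \mathbf q_\parallel\!\cdot(\mathbf x-\mathbf y)\big].
$$

This state is what we mean by the spin-wave approximation. Its one-magnon density matrix is $2S\Gamma$ to first order, so it gives every term linear in the magnon occupations correctly. The reduced surface magnetization of spin-wave theory is $m=1-2\Gamma_{xx}$, with $x$ in a surface plane.

The electron crosses each layer once, in a time short compared with the magnon periods. It follows a prescribed path of distinct neighboring atoms $j=1,\dots,L$ from one face to the other. The path may be oblique or zigzag. At normal incidence $L=N$. We neglect spin-orbit coupling and the deflection and energy change caused by magnons.

In the frame of $\mathbf n_j$, write the electron density matrix as $a=\rho_{\uparrow\uparrow}$, $d=\rho_{\downarrow\downarrow}$, $c=\rho_{\downarrow\uparrow}$. An electron aligned with the atom cannot flip, because the total spin is already maximal. With the majority attenuation factored out, the atom therefore acts as

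$$
\mathcal E_j:\ (a,d,c)\mapsto(a+\eta d,\ \mu d,\ \chi c),\qquad |\chi|^2\le\mu,\quad \mu+\eta\le1. \tag{1}
$$

A minority electron emits a magnon and continues with probability $\eta$, and is lost with probability $1-\mu-\eta$. The phase of $\chi$ is the precession angle. These parameters are independent of $T$. They may vary from atom to atom, as in an alloy or at an interface, provided $\eta\ge\eta_0>0$.

The main example is *pure exchange scattering*. Its transmission amplitude is $1$ for total spin $S+\frac12$ and $s$, with $|s|<1$, for total spin $S-\frac12$. The Clebsch–Gordan coefficients give

$$
\chi=\frac{1+2Ss}{2S+1},\qquad \mu=|\chi|^2,\qquad \eta=\frac{|1-\chi|^2}{2S}. \tag{2}
$$

We define the transmission $Z(\psi)$ and the vectors $\mathbf r(\psi)$, $\mathbf r'(\psi)$ by

$$
\mathcal E_L\cdots\mathcal E_1(1)=Z(1+\mathbf r\cdot\boldsymbol\sigma),\qquad 
\mathcal E_1^\dagger\cdots\mathcal E_L^\dagger(1)=Z(1+\mathbf r'\cdot\boldsymbol\sigma).
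$$

The mean transmission is $\bar Z=\mathbb EZ$. The polarizing and analyzing powers are $p=\mathbb E(Zr_z)/\bar Z$ and $p'=\mathbb E(Zr'_z)/\bar Z$. For an unpolarized source and two independently fluctuating layers with magnetizations at an angle $\theta$, the collector current is

$$
I_c(\theta)=I_0\,\bar Z_1\bar Z_2\,(1+p_1p_2'\cos\theta). \tag{3}
$$

The factor $I_0$ contains the barriers, the normal metals and the majority attenuation. As in Ref. [6], we hold it fixed. It cancels in the magnetocurrent.

Let $\Gamma_{jk}$ be the covariance along the path and $g$ its largest eigenvalue. At normal incidence the eigenvectors are the $f_l$, and integration over $\mathbf q_\parallel$ gives

$$
g\le Ct\ln(1+T/\Delta)\quad\text{for every }N. \tag{4}
$$

We assume throughout that $t+g$ is below a small constant. That constant, the constants $C$ and $\lambda<1$ below, and those implied by $O(\cdot)$ depend only on $\eta_0$. In particular they do not depend on the thickness or the path.

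*Covariance bounds.* The $j$th atom lies in one of the first $j$ planes. Using $1-\cos x\cos y\cos z\le(x^2+y^2+z^2)/2$, we find

$$
\Gamma_{jj}\le2\nu,\quad \Gamma_{11}\ge\nu-\epsilon/4,\quad 
\mathbb E|\psi_j-\psi_k|^2\le2\epsilon(j-k)^2,\quad 
|\Gamma_{jk}-\Gamma_{11}|\le\epsilon(j^2+k^2). \tag{5}
$$

Next expand the Bose factor as $\sum_{n\ge1}e^{-n\omega/T}$. Each term factorizes over the three components of $\mathbf q$. The weighted mean of $q_a^2$ is nonincreasing in $n$, because $q_a^2$ and $1-\cos q_a$ increase together. For $n=1$ this mean is at most $Ct$, by comparison with Gaussian integrals. For the discrete component, the numerator is at most $CNt^{3/2}$ because its $l=0$ term vanishes, and the denominator is at least $Nt^{1/2}/C$. Together with (5), this gives

$$
\epsilon\le Ct\nu,\qquad \nu\le1-m\le2g. \tag{6}
$$

*Locality.* We now show that $W=\ln Z$ couples distant atoms only weakly, for every configuration $\psi$. Put $Q_L=1$ and $Q_{j-1}=\mathcal E_j^\dagger Q_j$. For $Q>0$, with $x=Q_{\uparrow\uparrow}$ in the local frame, Eq. (1) gives

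$$
\mathrm{Tr}\,\mathcal E^\dagger Q=\mu\,\mathrm{Tr}\,Q+(1+\eta-\mu)x,\qquad 
\det\mathcal E^\dagger Q\ge\mu\det Q+\eta x^2 .
$$

Let $R(Q)=(\mathrm{Tr}\,Q)^2/\det Q$. The Cauchy–Schwarz inequality yields $R(\mathcal E^\dagger Q)\le\mu R(Q)+4/\eta$. Hence $R(Q_j)\le4/\eta_0^2$, and all $Q_j/\mathrm{Tr}\,Q_j$ lie in a fixed compact set of invertible matrices.

The evolution conditioned on eventual transmission,

$$
\tilde{\mathcal E}_j(X)=Q_j^{1/2}\,\mathcal E_j\big(Q_{j-1}^{-1/2}XQ_{j-1}^{-1/2}\big)\,Q_j^{1/2},
$$

is positive and trace preserving. It can preserve the trace norm of a nonzero traceless Hermitian matrix only by sending two orthogonal pure states to two orthogonal pure states. This is impossible:

- If $\mu>0$, then $\det\mathcal E_j(\rho)\ge\mu\eta d^2$, so only one pure state has an image of rank one.
- If $\mu=0$, all images are proportional.

By compactness, every $\tilde{\mathcal E}_j$ contracts traceless Hermitian matrices by a common factor $\lambda_0<1$. Related loss-of-memory results for products of positive maps appear in Ref. [13].

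Now introduce sources at positions $0$ and $L+1$ by writing

$$
Z=\tfrac12\mathrm{Tr}\big\{(1+\mathbf h\cdot\boldsymbol\sigma)\,\mathcal E_L\cdots\mathcal E_1(1+\mathbf h'\cdot\boldsymbol\sigma)\big\}.
$$

At zero source, $\mathbf r=\partial_{\mathbf h}W$ and $\mathbf r'=\partial_{\mathbf h'}W$. Let $J$ be a list of at most five real variables, taken from the components of $\psi$, $\mathbf h$ and $\mathbf h'$. The ratio $\mathcal M(J)=\partial_JZ/Z$ is the trace of the conditioned evolution of $Q_0/\mathrm{Tr}\,Q_0$, with modified maps at the positions in $J$. These maps are uniformly bounded, by the same compactness and because $\mathbf n(\psi)$ has bounded derivatives.

Suppose $J$ splits into an earlier part $J_1$ and a later part $J_2$, separated by $n$ atoms. The matrix obtained after $J_1$ has trace $\mathcal M(J_1)$. It therefore equals $\mathcal M(J_1)$ times the undifferentiated state, plus a bounded traceless matrix. The contraction then gives

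$$
\mathcal M(J)=\mathcal M(J_1)\mathcal M(J_2)+O(\lambda_0^n),
$$

and likewise for all sublists. The derivative $\partial_JW$ is the joint cumulant formed from these bounded moments, and it would vanish if they factorized exactly. The largest gap in $J$ is at least a quarter of the distance $\operatorname{diam}J$ between its extreme positions. Therefore

$$
|\partial_JW|\le C\lambda^{\operatorname{diam}J}\qquad\text{for all }\psi . \tag{7}
$$

*Selection by absorption.* Transmitted electrons sample $\psi$ with the extra weight $e^W$, which is far from constant in a thick film. For $0\le\tau\le1$, let $\langle\cdot\rangle_\tau$ be the Gaussian average reweighted by $e^{\tau W}$, and write its density on $\mathbb R^{2L}$ as $e^{-U}$. Since $W$ is even, $\langle\psi\rangle_\tau=0$.

The unweighted real covariance is $\Sigma=\frac12(\Gamma\oplus\Gamma)$. By (7), $\|W''\|\le B$ with $B$ independent of $L$. For $Bg\le1$ we have

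$$
(2\Sigma)^{-1}\le\Sigma^{-1}-B\le U''\le\Sigma^{-1}+B .
$$

We use two inequalities of Brascamp and Lieb [14]. The first is $\mathrm{Var}_\tau f\le\langle\nabla f\cdot(U'')^{-1}\nabla f\rangle_\tau$. The second says that if $U''\ge(2\Sigma)^{-1}$, then the centered absolute moments of order at least one of any linear function are bounded by those of the Gaussian with covariance $2\Sigma$. Thus

$$
\mathrm{Var}_\tau f\le g\langle|\nabla f|^2\rangle_\tau,\qquad 
\langle|\psi_j|^4\rangle_\tau\le C\nu^2,\qquad 
\langle|\psi_j-\psi_k|^2\rangle_\tau\le4\epsilon(j-k)^2. \tag{8}
$$

The first inequality also bounds the reweighted covariance $\Sigma_\tau$ above by $(\Sigma^{-1}-B)^{-1}$. For a lower bound, integration by parts gives $\langle\psi\,\nabla U^{\mathsf T}\rangle_\tau=1$ and $\langle\nabla U\,\nabla U^{\mathsf T}\rangle_\tau=\langle U''\rangle_\tau$. The Cauchy–Schwarz inequality then gives $\Sigma_\tau\ge\langle U''\rangle_\tau^{-1}$. It follows that

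$$
-B\Sigma^2\le\Sigma_\tau-\Sigma\le2B\Sigma^2.
$$

The diagonal entries of $\Sigma^2$ are at most $g\nu/2$, so

$$
\langle\bar\psi_j\psi_k\rangle_\tau=\Gamma_{jk}+O(g\nu). \tag{9}
$$

*Polarizing and analyzing powers.* The function $r'_z$ is invariant under $\psi\to e^{i\varphi}\psi$. By (7), its Taylor expansion is

$$
r'_z=p'(0)+\sum_{jk}H_{jk}\bar\psi_j\psi_k+O\Big(\big(\textstyle\sum_j\lambda^{j/4}|\psi_j|\big)^4\Big),\qquad |H_{jk}|\le C\lambda^{\max(j,k)}, \tag{10}
$$

where $p'(0)$ is the value at $T=0$. A constant $\psi$ is a rigid rotation, for which $r'_z=p'(0)(1-|\psi|^2)/(1+|\psi|^2)$. Hence $\sum_{jk}H_{jk}=-2p'(0)$.

We average (10) with $\tau=1$ and use (5), (8) and (9). The result is

$$
p'=p'(0)(1-2\Gamma_{11})+O(\epsilon+g\nu+\nu^2).
$$

The same argument applies to $p$, with the atoms counted from the exit face. By (6),

$$
\boxed{\ |p(T)-p(0)\,m|+|p'(T)-p'(0)\,m|\le C(t+g)(1-m).\ } \tag{11}
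$$

*Attenuation.* We start from the identity

$$
\ln\bar Z=\mathbb EW+\int_0^1(1-\tau)\,\mathrm{Var}_\tau W\,d\tau.
$$

At a constant configuration, every rotationally invariant function of the $\mathbf n_j$ has zero gradient, by symmetry about the common axis. Equation (7) then gives $|\partial_jW|\le C\sum_k\lambda^{|j-k|}|\psi_k-\psi_j|$. By (8), the variance term is $O(gL\epsilon)$.

To evaluate $\mathbb EW$, write $W=\sum_jV_j$ with

$$
V_j=\ln\big\{1-\tfrac12(1-\mu_j-\eta_j)(1-\mathbf r^{(j-1)}\cdot\mathbf n_j)\big\}.
$$

Here $\mathbf r^{(j-1)}$ is the polarization after $j-1$ atoms. The argument of the logarithm is at least $\eta_0$. By (7) applied to the shorter path, derivatives of $V_j$ up to fourth order are $O(\lambda^{j-k})$, where $k$ is the smallest index involved.

Each $V_j$ is rotationally invariant. With $v_k=\psi_k-\psi_j$, expansion about the constant configuration $\psi_j\mathbf 1$ gives

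$$
V_j(\psi)-V_j(0)=\int_0^1(1-\tau)\,V_j''(\psi_j\mathbf 1+\tau v)(v,v)\,d\tau .
$$

The Hessian $V_j''$ is even. Replacing it by $V_j''(0)$ therefore leaves an exponentially weighted error with two factors of $v$ and two of $\psi$. By (5) and Gaussian moment bounds, this error has mean $O(\epsilon\nu)$, and the retained term has mean $O(\epsilon)$. If $W_2$ is the quadratic part of $W$ and $Z_0=Z(0)$, we obtain

$$
\boxed{\ \ln(\bar Z/Z_0)=-K+O(gL\epsilon),\qquad K=-\mathbb EW_2=O(L\epsilon).\ } \tag{12}
$$

For identical atoms $K$ has a closed form. Put $w=\eta/(1-\mu)$ and $u_j=\psi_{j+1}-\psi_j$. At $\psi=0$ the population difference after $j$ atoms is $b_j=\frac12(1+w)(1-\mu^j)$, and

$$
2Z_0=1+w+(1-w)\mu^L,\qquad p(0)=\frac{(1+w)(1-\mu^L)}{2Z_0},\qquad p'(0)=\frac{(1-w)(1-\mu^L)}{2Z_0}.
$$

Passing from frame $j$ to frame $j+1$ changes $c$ by $-u_jb_j$ at first order. The coherence after atom $j$ is thus $c_j=-\sum_{k<j}\chi^{j-k}u_kb_k$. At second order, the same change of frame moves the population $|u_j|^2b_j-2\,\mathrm{Re}(\bar u_jc_j)$ from up to down. A fraction $(1-w)(1-\mu^{L-j})$ of this population is subsequently lost. Summing over $j$, with $G_{jk}=\mathbb E\,\bar u_ju_k$, gives

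$$
K=\frac{1-w^2}{2Z_0}\sum_{j,k=1}^{L-1}\big(1-\mu^{\min(j,k)}\big)\big(1-\mu^{L-\max(j,k)}\big)\,\mathrm{Re}\big(\chi^{|j-k|}\big)\,G_{jk}. \tag{13}
$$

At normal incidence $G_{jk}=[\,8\sin^2(q_3/2)\sin q_3j\,\sin q_3k\,]$. Hence $|G_{jk}|\le2\epsilon$ and, for $n\ge0$,

$$
\sum_jG_{j,j+n}=N\,[\,4\sin^2(q_3/2)\cos q_3n\,]+O\big((n+1)\epsilon\big).
$$

Dropping all powers of $\mu$ in (13), including the one in $Z_0$, costs $O(\epsilon)$. Expanding in $q_3$ and summing the geometric series in $\chi$, we find

$$
K=NF\,[q_3^2]+O\big(\epsilon+N[q_3^4]\big),\qquad F=(1-w)\frac{1-|\chi|^2}{|1-\chi|^2}. \tag{14}
$$

*A bound for arbitrary states.* Finally we drop the spin-wave approximation and the restriction on temperature. Take pure exchange scattering with $S=\frac12$, and let the atoms be in any quantum state. Let $\Pi_{jk}$ be the singlet projector, with the electron labeled $0$. The first $j$ collisions act as

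$$
\Omega_j=\big(1-(1-s)\Pi_{0j}\big)\cdots\big(1-(1-s)\Pi_{01}\big).
$$

For an unpolarized electron, telescoping gives

$$
\bar Z(s)=\langle\Omega_L^\dagger\Omega_L\rangle=1-(1-|s|^2)\sum_{j=1}^L\langle\Omega_{j-1}^\dagger\Pi_{0j}\Omega_{j-1}\rangle . \tag{15}
$$

At $s=-1$ each collision swaps the two spins, a fact familiar from the algebraic Bethe ansatz [15]. The sum in (15) then equals

$$
X=\tfrac14+\sum_{j=1}^{L-1}\langle\Pi_{j,j+1}\rangle.
$$

We transfer this information to other $s$ by subharmonicity, a tool used for Lyapunov exponents by Herman [16]. Since $\bar Z$ is a sum of squared moduli of polynomials in $s$, the function $\ln\bar Z$ is subharmonic. By (15) it vanishes on $|s|=1$. The Poisson–Jensen formula therefore gives a positive measure $\beta$ on the unit disk such that

$$
-\ln\bar Z(s)=\int\ln\left|\frac{1-\bar ys}{s-y}\right|d\beta(y).
$$

Put $s=-\kappa$, divide by $1-\kappa$ and let $\kappa\to1$. The left side tends to $2X$, so Fatou's lemma gives

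$$
2X\ge\int\frac{1-|y|^2}{|1+y|^2}\,d\beta\ge\int\frac{1-|y|}{1+|y|}\,d\beta .
$$

Now fix $0<\kappa<1$. The mean of the logarithmic kernel over the circle $|s|=\kappa$ is $-\ln\max(\kappa,|y|)$. The function $\Phi(\kappa)=\frac{1+\kappa}{1-\kappa}\ln\frac1\kappa$ is decreasing, since $\Phi(e^{-2x})=2x\coth x$. The mean is therefore at most $\Phi(\kappa)(1-|y|)/(1+|y|)$. For every state and every $L$ we conclude that

$$
\boxed{\ 0\le-\int_0^{2\pi}\frac{d\varphi}{2\pi}\ln\bar Z(\kappa e^{i\varphi})\le2\Phi(\kappa)\Big(\frac14+\sum_{j=1}^{L-1}\langle\Pi_{j,j+1}\rangle\Big).\ } \tag{16}
$$

## III. Results and Discussion

We begin with the magnetocurrent $MC=(I_c^P-I_c^{AP})/I_c^{AP}$. It is equivalent to the asymmetry

$$
A=\frac{I_c^P-I_c^{AP}}{I_c^P+I_c^{AP}}=\frac{MC}{2+MC}.
$$

Equations (3) and (11) give

$$
A(T)=A(0)\,m_1(T)\,m_2(T)+O\big((t+g)(2-m_1-m_2)\big), \tag{17}
$$

where $t+g$ is the larger of its values in the two layers. The thermal factor is independent of the exchange coupling, the precession angle and the spin dependence of the absorption. At normal incidence, Eq. (4) makes the estimate uniform from a monolayer to films much thicker than the thermal attenuation length.

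This answers the question left in Ref. [6]. The currents of that paper can be rewritten as

$$
\tfrac12N_0(\gamma_M+\gamma_m)^2\{1\pm P_H^2(1-2P)\},
$$

where $\gamma_{M}$ and $\gamma_m$ are the majority and minority transmissions. Only the product $P_H^2(1-2P)$ enters the magnetocurrent, and Eq. (17) determines its temperature dependence. One may keep $P_H$ constant and set $P=(1-m_1m_2)/2$. One may equally set $P=0$ and scale each polarization by $m$. These are two descriptions of one effect, and applying both counts it twice.

We next take two identical homogeneous layers at normal incidence, with fixed parameters and $\mu+\eta<1$. Pure powers of $T$ appear in the three-dimensional regime

$$
t\to0,\qquad \Delta/T\to0,\qquad t\ln(T/\Delta)\to0,\qquad \frac{N\sqrt t}{\ln(T/\Delta)}\to\infty. \tag{18}
$$

No upper limit on $N$ is needed. Below, $\simeq$ means that each term is correct up to a factor tending to one in this regime.

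The summand in $\nu$ decreases with $q_3$, so replacing the sum by an integral costs at most $g/N=o(t^{3/2})$. The corresponding error in $[q_3^2]$ is $O(t^2/N)$. The Bose integrals give

$$
\nu\simeq\frac{\zeta(3/2)}{2S}t^{3/2},\qquad [q_3^2]\simeq\frac{\pi\zeta(5/2)}{S}t^{5/2},\qquad [q_3^4]=O(t^{7/2}).
$$

Also $\Gamma_{11}=2\nu-g/N+O(\epsilon)$, which is the known doubling of the spin deviation at a free surface [17]. Equations (14) and (17) become

$$
P(T)\simeq1-m\simeq\frac{2\zeta(3/2)}{S}\Big(\frac{T}{4\pi D}\Big)^{3/2}, \tag{19}
$$

$$
\frac1{\ell_{\rm th}}\equiv-\frac1N\ln\frac{\bar Z}{Z_0}\simeq\frac{\pi\zeta(5/2)}{S}\,F\,\Big(\frac{T}{4\pi D}\Big)^{5/2}. \tag{20}
$$

The constant $c$ of Ref. [6] is thus twice the bulk Bloch coefficient. It does not grow with thickness, because the mixing takes place at the two faces adjoining the spacer.

The bulk loss rate $1/\ell_{\rm th}$, in contrast, is not proportional to the number of magnons. A long-wavelength magnon tilts the filtering axis, and the electron spin follows it. Only the gradient of the tilt causes a loss, and this supplies the extra power of $T$.

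We now turn to the two currents separately. For thick layers, the zero-temperature magnetocurrent tends to $M=(1-w)/w$. From Eq. (3),

$$
\ln\frac{I_c^P(T)}{I_c^P(0)}\simeq-\frac{M}{1+M}P-\frac{2N}{\ell_{\rm th}},\qquad 
\ln\frac{I_c^{AP}(T)}{I_c^{AP}(0)}\simeq MP-\frac{2N}{\ell_{\rm th}}. \tag{21}
$$

The parallel current is always reduced, as found in Ref. [6]. The antiparallel current is enhanced only if the surface term exceeds the bulk term.

For pure exchange scattering, Eq. (2) gives $F=M/(2S)$. The coupling then enters both currents only through the measurable number $M$, and

$$
\ln\frac{I_c^{AP}(T)}{I_c^{AP}(0)}\simeq\frac{M\,t^{3/2}}{S}\Big\{2\zeta(3/2)-\frac{\pi\zeta(5/2)}{S}Nt\Big\}. \tag{22}
$$

The thermal change of the antiparallel current reverses sign at

$$
N_c\simeq\frac{8\zeta(3/2)}{\zeta(5/2)}\,\frac{SD}{T}\approx15.6\,\frac{SD}{T}. \tag{23}
$$

This thickness is independent of both the modulus and the phase of $s$. At fixed $N$, expression (22) peaks at three fifths of the temperature at which it vanishes.

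For a stiffness of 400 meV Å$^2$, a spacing of 2.3 Å and $S=\frac12$, Eq. (23) gives about 5 nm at room temperature. This number indicates only the scale, since conditions (18) are not well satisfied there. An experimental test would also have to remove the temperature dependence of $I_0$.

The absence of a bulk $T^{3/2}$ loss can be checked without spin-wave theory. For the spin-$\frac12$ nearest-neighbor Heisenberg ferromagnet on $\mathbb Z^3$ with $\Delta=0$, Correggi, Giuliani and Seiringer [18] proved that the thermal energy per site is $\frac32\zeta(5/2)\,T\,t^{3/2}(1+o(1))$ as $t\to0$. In an equilibrium state with the symmetry of the lattice, this means $\langle\Pi_{j,j+1}\rangle=\pi\zeta(5/2)t^{5/2}(1+o(1))$. For paths in this interacting magnet, Eq. (16) gives

$$
\limsup_{L\to\infty}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\frac{-\ln\bar Z(\kappa e^{i\varphi})}{L}\le2\pi\,\Phi(\kappa)\,\zeta(5/2)\,t^{5/2}\,(1+o(1)). \tag{24}
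$$

For $S=\frac12$ we have $F=2(1-|s|^2)/|1-s|^2$, whose phase average is $2$. The phase average of (20) is therefore $4\pi\zeta(5/2)t^{5/2}$. The rigorous bound (24) exceeds it only by the factor $\Phi(\kappa)/2$, which is below $1.04$ for $\kappa\ge\frac12$ and tends to one as $\kappa\to1$.

Equations (16) and (24) hold with all magnon interactions included, but they are phase-averaged upper bounds. The other results use the spin-wave state of Sec. II. All of them assume prescribed paths and temperature-independent atomic scattering, and none includes repeated passages between the two layers.

In conclusion, thermal spin waves act on the spin-valve transistor in two ways. At the inner faces of the layers they reduce the current asymmetry by $m_1m_2$, an effect of order $T^{3/2}$ that may be called either spin mixing or loss of polarization. In the bulk they attenuate both currents equally, at a rate of order $T^{5/2}$. The competition between the two reverses the thermal change of the antiparallel current at the thickness (23).

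## References

1. M. N. Baibich *et al.*, Phys. Rev. Lett. **61**, 2472 (1988).
2. D. J. Monsma, J. C. Lodder, Th. J. A. Popma and B. Dieny, Phys. Rev. Lett. **74**, 5260 (1995).
3. J. Hong and D. L. Mills, Phys. Rev. B **59**, 13840 (1999); **62**, 5589 (2000).
4. D. Oberli *et al.*, Phys. Rev. Lett. **81**, 4228 (1998).
5. R. Jansen *et al.*, Phys. Rev. Lett. **85**, 3277 (2000).
6. J. Hong and P. S. Anil Kumar, arXiv:cond-mat/0105183.
7. J. Hong and P. S. Anil Kumar, arXiv:cond-mat/0105182.
8. R. Vlutters *et al.*, Phys. Rev. B **65**, 024416 (2001).
9. R. Vlutters *et al.*, Phys. Rev. Lett. **88**, 027202 (2002).
10. A. H. MacDonald, T. Jungwirth and M. Kasner, Phys. Rev. Lett. **81**, 705 (1998); arXiv:cond-mat/9801023.
11. C. H. Shang, J. Nowak, R. Jansen and J. S. Moodera, Phys. Rev. B **58**, R2917 (1998).
12. M. I. Katsnelson *et al.*, Rev. Mod. Phys. **80**, 315 (2008).
13. R. Movassagh and J. Schenker, Phys. Rev. X **11**, 041001 (2021).
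14. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorems 4.1 and 5.1.
15. L. D. Faddeev, arXiv:hep-th/9605187.
16. M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
17. D. L. Mills and A. A. Maradudin, J. Phys. Chem. Solids **28**, 1855 (1967).
18. M. Correggi, A. Giuliani and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015); arXiv:1312.7873, Theorem 2.1 and the energy estimate following it.
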